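\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}

\title{Backreacted non-extremal bound states\\ of a black hole and a supertube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact, asymptotically flat solutions of five-dimensional $U(1)^3$ supergravity in which a supertube circles a non-extremal black hole with three charges and two spins. They are the backreaction of the probe bound states whose phases were scanned in arXiv:1307.5846, and they have the same nine parameters. The tube needs no strut exactly when the probe force vanishes. The mass, charges, spins and entropy are explicit polynomials in the strength of the source. For light enough tubes we prove that the exterior is causal, and smooth away from the tube. We then establish three features of the phase diagram with backreaction included. Dynamical and thermodynamic stability agree away from their common threshold. Near the threshold there is a band of dynamically metastable states that dominate the entropy. Finally, there are finite-temperature bound states whose charges no Cvetic-Youm black hole can carry.
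\end{abstract}

\section{Introduction}

Supersymmetric black holes can bind supertubes \cite{MT} into multi-centered configurations \cite{Denef,BW}. In that setting a probe calculation loses very little, since the probe sits at the radius that the backreacted solution requires \cite{BBRW}.

Bound states persist at finite temperature, where they were found by placing probes in non-extremal backgrounds \cite{Anninos,CV}. Chowdhury, Mayerson and Vercnocke \cite{CMV} compared their entropy with that of the Cvetic-Youm black hole \cite{CY} with the same total charges. In numerical scans of two slices of parameter space, they found that a tube whose energy lies below the horizon value always gives the more entropic state. The converse failed in a thin band, and in another region the merged black hole did not exist. These findings presuppose that the bound states survive backreaction. The thin band is especially delicate: it is a second-order effect in the probe charges, and so is the neglected self-gravity of the tube.

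Several neighboring solutions are known exactly. They include the vacuum black Saturn \cite{EF} and its doubly spinning extension \cite{ArmasS}, and Saturns with a dipole ring \cite{Yaz} or a dilatonic charge \cite{Grunau}. Capped black holes \cite{ST} and non-extremal black lenses \cite{ArmasL} have been found in minimal supergravity. The closest recent work is \cite{ABMT}, which treats charged rings, including extremal ones, around a non-extremal black hole of minimal supergravity at leading order in the blackfold expansion. We know of no exact solution for a supertube around the general non-extremal three-charge black hole.

In this article we construct that solution. We use inverse scattering \cite{BZ,BM}, which has been adapted to string backgrounds and to the STU model \cite{Bakas,KKV}. Nilpotent residues are known to describe extremal centers \cite{RV,SakT}. The treatment of coincident poles is that of the binary Darboux transformation \cite{MS}, and integrating the linear system along the axis is an idea we take from \cite{LT}. Our new step is to build the nilpotent residue from the charge and velocity of a probe string, and to let it act on a non-extremal black hole.

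The main result is that every equilibrium of a circular probe tube in a rotation plane of the black hole gives an exact solution without a strut, whose thermodynamics is given by \eqref{entropy} and \eqref{totals}. These formulas hold for arbitrary charges and spins and to all orders in the tube charges. We prove regularity for sufficiently light tubes, uniformly down to zero temperature. In that regime we derive the phase structure analytically.

The plan is as follows. Section~\ref{s:dress} gives the transformation. Section~\ref{s:sol} applies it to the black hole and proves regularity. Section~\ref{s:charges} gives the charges and the entropy, and Section~\ref{s:phases} the phases. We conclude in Section~\ref{s:concl}. Two appendices contain the conformal factor and the expansion at infinity.

\section{Adding a source by dressing}\label{s:dress}

In this section we derive a transformation that adds a source at one point of the axis. We then find what it does to axes and horizons.

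\subsection{Two-dimensional equations}

We work in the NS5-F1-P frame. The five-dimensional theory is the reduction on a circle $y$ of the six-dimensional Lagrangian $e^{-2\Phi}(R+4(\partial\Phi)^2-\frac1{12}H^2)$ with $H=dB$, and a supertube is a fundamental string with winding and momentum. We set $G_5=\pi/4$. With $x^i=(t,y,\psi,\phi)$, we take
\begin{equation}
ds^2=e^{2\nu}(d\rho^2+dz^2)+G_{ij}dx^idx^j,\qquad B=\tfrac12B_{ij}dx^i\wedge dx^j,\qquad e^{-2\Phi}\sqrt{-\det G}=\rho .
\end{equation}
Vectors $X=X^i\partial_i+X_idx^i$ form $\mathbb R^{4,4}$, with $\ip X{X'}=X^iX'_i+X_iX'^i$. We write $X\wedge X'$ for the matrix $X\ip{X'}\cdot-X'\ip X\cdot$. The generalized metric
\begin{equation}
\cH(X,X)=\ip X{\Sigma X}=G_{ij}X^iX^j+G^{ij}(X_i-B_{ik}X^k)(X_j-B_{jl}X^l)
\end{equation}
defines a matrix $\Sigma$ with $\Sigma^2=1$. Put $\cJ=\Sigma\,d\Sigma$, $\zeta=z+i\rho$ and $*\cJ=\cJ_zd\rho-\cJ_\rho dz$. The field equations reduce to \cite{MahS,Bakas}
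\begin{equation}\label{eom}
d(\rho*\cJ)=0,\qquad \partial_\zeta\nu=\frac i{4\rho}+\frac{i\rho}8\tr\cJ_\zeta^2 .
\end{equation}
The first equation is the integrability condition, for every constant $w$, of
\begin{equation}\label{lax}
dY=\cA Y,\qquad \cA=-\tfrac12(1-\lambda)\cJ_\zeta d\zeta-\tfrac12(1-\lambda^{-1})\cJ_{\bar\zeta}d\bar\zeta,\qquad \lambda^2=\frac{\bar\zeta-w}{\zeta-w}.
\end{equation}
If $Y$ solves this system at $\lambda$, then $\Sigma Y$ solves it at $-\lambda$. For a real value $w=z_0$ we write $\zeta-z_0=Re^{i\vartheta}$ and $\lambda_0=e^{-i\vartheta}$. Then $\cA=-\frac12(1-\cos\vartheta)\cJ+\frac12\sin\vartheta*\cJ$.

\subsection{The transformation}

Take two solutions $Y_1,Y_2$ at $\lambda_0$ with $\ip{Y_A}{Y_B}=0$. By flatness of $\cA$ there is a function $b$ with $db=-\ip{Y_1}{\partial_w\cA\,Y_2}$. Define
\begin{equation}
E=Y_1\wedge Y_2,\qquad F=\Sigma E\Sigma,\qquad \kappa=\tfrac12\tr EF=-\det\cH(Y_A,Y_B).
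\end{equation}
These obey $E^2=F^2=0$, $EFE=\kappa E$ and $FEF=\kappa F$. With
\begin{equation}
\gamma_\pm=\frac{1\pm\cos\vartheta}{2R},\qquad \Delta=b^2+\gamma_+\gamma_-\kappa ,
\end{equation}
\emph{a new solution of \eqref{eom} is}
\begin{equation}\label{new}
\Sigma'=\Sigma-\frac1{R\Delta}\Big[b(E-F)+\gamma_+EF+\gamma_-FE\Big]\Sigma,\qquad e^{2\nu'}=\Delta\,e^{2\nu}.
\end{equation}

To prove this, consider $D(\lambda)=1+\tau_+D_++\tau_-D_-$, where
\begin{equation}
D_+=-\frac{bE+\gamma_-FE}\Delta,\qquad D_-=-\frac{bF-\gamma_+EF}\Delta,\qquad \tau_\pm=\frac{(1-\lambda)(1\pm\lambda_0)}{2R(\lambda_0\mp\lambda)} .
\end{equation}
The function $\tau_\pm$ behaves as $1/(w-z_0)$ near $\lambda=\pm\lambda_0$. It also satisfies $\tau_\pm(-1)=\pm1/R$, $\tau_\pm(\mp\lambda_0)=\pm\gamma_\pm$ and $\tau_+\tau_-=\gamma_+\tau_--\gamma_-\tau_+$.

For $\kappa\ne0$, the matrices $E,F$ act nontrivially only on two copies of the representation $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $F=\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$. There the $O(4,4)$ adjoint is the adjugate, and
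\[
\det D=1+\frac\kappa\Delta(\gamma_+\tau_--\gamma_-\tau_+-\tau_+\tau_-)=1 .
\]
Hence $D\in O(4,4)$, also at $\kappa=0$ by continuity. The matrix $\Sigma'=D(-1)\Sigma$ is self-adjoint, so $\Sigma'^2=1$.

Next extend $Y_A$ to solutions for $w$ near $z_0$ that span a null plane, choosing the integration constants so that $\ip{Y_1}{\partial_wY_2}=1-b$ at $w=z_0$. Then $E\,\partial_wE=(b-1)E$. The matrix $1+E(w)/(w-z_0)$ is orthogonal and maps solutions of \eqref{lax} to solutions. The product $D\,[1+E(w)/(w-z_0)]$ has no double pole at $\lambda_0$, because $D_+E=0$. Its residue is
\[
bD_++E-\gamma_-D_-E=0 .
\]
The same holds at $-\lambda_0$ with $F$ in place of $E$, because $D_-F=0$ and $bD_-+F+\gamma_+D_+F=0$.

It follows that the flat connection $\cA'=dD\,D^{-1}+D\cA D^{-1}$, with $d$ taken at fixed $w$, is regular at $\pm\lambda_0$. Since $\partial_\zeta\lambda=i\lambda(1-\lambda^2)/4\rho$, the only pole of $\cA'_\zeta$ is a simple one at $\lambda=\infty$. Likewise $\cA'_{\bar\zeta}$ has only a simple pole at $\lambda=0$. Both vanish at $\lambda=1$. Thus $\cA'$ has the form \eqref{lax}, with $\cJ'=-\cA'(-1)=\Sigma'd\Sigma'$, and $\Sigma'$ solves the first equation in \eqref{eom}. Appendix~\ref{a:nu} verifies the second.

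Expanding $\cA'$ about $\lambda=1$ also gives the new current:
\begin{equation}\label{current}
\rho*\cJ'=\rho*\cJ-2\,d\big[R(\gamma_+D_++\gamma_-D_-)\big].
\end{equation}

\subsection{Axes and horizons}\label{s:rods}

Axes and non-degenerate horizons are intervals of $\rho=0$, called rods \cite{Harmark}. Near a rod,
\begin{equation}\label{rod}
\Sigma=\pm\frac{e^{-2\nu}}{\rho^2}\,v\ip v\cdot+\text{analytic in }(\rho^2,z),
\end{equation}
with $v$ a constant null vector. The upper sign describes an axis, and $v^i\partial_i$ is then the rotation with period $2\pi$. The lower sign describes a horizon, with $v=\xi/2\pi T$ and $\xi^i\partial_i$ the generator. In both cases $v_i=B_{ij}v^j$ on the rod.

Conversely, \eqref{rod} implies smoothness when $v^i\ne0$ and $\rho^2\det G^{ij}\neq0$. To see this, make $v=\partial_\phi$ by a constant change of coordinates and a constant shift of $B$. Inverting $G^{ij}$ then gives $G_{\phi\phi}=\pm\rho^2e^{2\nu}(1+O(\rho^2))$, while the mixed components $G_{\phi i}$ and $B_{\phi i}$ are $O(\rho^2)$. All components are analytic in $\rho^2$. Where two rods meet, their vectors are orthogonal. They can be straightened together, and the same argument applies in both planes.

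From $\Sigma^2=1$ we get $\Sigma v=O(\rho^2)$. Therefore $\rho^2\cJ$ and $\rho*\cJ$ are analytic, and on the rod
\begin{equation}
\rho\cJ_\rho=2\,v\wedge n,\qquad n=\lim_{\rho\to0}\frac{\Sigma v}{\ip v{\Sigma v}} .
\end{equation}
Write $\hat Y=Y$ on rods with $z>z_0$, and $\hat Y=\Sigma Y$ on rods with $z<z_0$. In either case $\hat Y$ obeys a linear system with analytic coefficients, so $\hat Y$ and $b$ are analytic. Along the rod,
\begin{equation}\label{axisode}
\partial_z\hat Y=-\frac{(v\wedge n)\hat Y}{z-z_0},\qquad \partial_zb=-\frac{\ip n{(\hat Y_1\wedge\hat Y_2)v}}{R^2}.
\end{equation}

Consider $z<z_0$, where $F$ is analytic and $\gamma_+=O(\rho^2)$. Since $\ip v{Fv}=0$, both $E$ and $\kappa$ have at most simple poles in $\rho^2$. Hence $\Delta$ is analytic and $\Sigma'$ has a simple pole. Let $\sigma$ be the residue of $\Sigma$. The three terms in \eqref{new}, including the factor $\Sigma$, have residues $b[\sigma,F]$, $\gamma_+\kappa\sigma$ and $F\sigma F/R$. So the new residue satisfies $\Delta\sigma'=(b+F/R)\,\sigma\,(b-F/R)$.

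Thus $\Sigma'$ again has the form \eqref{rod}. Treating $z>z_0$ in the same way, we find the new rod vectors
\begin{equation}\label{newrod}
v'=(b+F/R)\,v\quad(z<z_0),\qquad v'=(b-E/R)\,v\quad(z>z_0).
\end{equation}
Equation \eqref{axisode} shows that they are constant along each rod.

\section{Supertube in a non-extremal black hole background}\label{s:sol}

In this section we choose $Y_1,Y_2$ so that the new source is a supertube. We refer to the original black hole as the seed.

\subsection{Background}

We use the parameters $m,a_1,a_2,\delta_I$ of \cite{CMV}, with $s_I=\sinh\delta_I$, $c_I=\cosh\delta_I$ and $u=r^2$. Define
\begin{gather}
f=u+a_1^2\sin^2\theta+a_2^2\cos^2\theta,\qquad h=f+ms_3^2,\qquad \alpha=a_1\cos^2\theta\,d\psi+a_2\sin^2\theta\,d\phi,\nonumber\\
g=(u+a_1^2)(u+a_2^2)-mu=(u-u_+)(u-u_-).
\end{gather}
For $\delta_1=\delta_2=0$ the Cvetic-Youm solution \cite{CY,JMaRT} has $e^{2\Phi}=h/f$ and
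\begin{align}
ds^2={}&-dt^2+dy^2+\frac mf\big(dt^2+2c_3\,dt\,\alpha+\alpha^2\big)\nonumber\\
&+h\Big(\frac{du^2}{4g}+d\theta^2+\frac{u+a_1^2}f\cos^2\theta\,d\psi^2+\frac{u+a_2^2}f\sin^2\theta\,d\phi^2\Big),\label{seed}\\
B={}&\frac{ms_3}f\,dt\wedge(a_2\cos^2\theta\,d\psi+a_1\sin^2\theta\,d\phi)+\frac{ms_3c_3}f(u+a_1^2)\sin^2\theta\,d\psi\wedge d\phi .\nonumber
\end{align}
The general solution follows by conjugating $\Sigma$ with two boosts. The rapidity $\delta_2$ acts on the pairs $(X^t,X^y)$ and $(X_t,-X_y)$, and $\delta_1$ acts on $(X^t,X_y)$ and $(X_t,-X^y)$. The charges are
\begin{gather}
M=\sum_IM_I,\qquad M_I=\tfrac m2\cosh2\delta_I,\qquad Q_I=ms_Ic_I,\nonumber\\
J_\psi=-m(a_1c_1c_2c_3-a_2s_1s_2s_3),\qquad J_\phi=-m(a_2c_1c_2c_3-a_1s_1s_2s_3).
\end{gather}
We assume $m\ge(|a_1|+|a_2|)^2$ and $u_+>0$. The horizon then has positive area, and $t$ is a time function, with $gG^{tt}<0$ for $u\ge u_+$. The entropy and temperature obey $TS=u_+-u_-$.

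The Weyl coordinates are $\rho=\sqrt g\,\sin\theta\cos\theta$ and $z=\frac14(2u-u_+-u_-)\cos2\theta$. The axis $\theta=\pi/2$ has rod vector $\partial_\psi-Q_3d\phi$. The axis $\theta=0$ has rod vector $\partial_\phi$, and from now on $v$ denotes this vector. On the horizon,
\begin{equation}
\xi=\partial_t+\mu_2\partial_y+\mu_1dy+\Omega_\psi\partial_\psi+\Omega_\phi(\partial_\phi+Q_3d\psi)+\xi_tdt,
\end{equation}
where $\mu_I$ are the electric potentials and $\xi_t$ makes $\xi$ null. Expanding \eqref{seed} about $\theta=0$ gives, modulo $v$,
\begin{equation}\label{twist}
n=d\phi+\frac\chi{h^2},\qquad \chi=ms_3a_1\partial_t-Q_3\partial_\psi+mc_3a_2\,dt+ma_1a_2\,d\psi .
\end{equation}
For $\delta_1,\delta_2\neq0$ the constant vector $\chi$ is boosted like any other. It always has $\chi_t=-J_\phi$ and $\chi^\psi=-Q_3$.

\subsection{Probe equilibria}

On the axis $\theta=0$, the matrix $\Sigma$ acts on the space $v^\perp/v=\mathbb R^{3,3}$ associated with $(t,y,\psi)$. A circular string there has winding and momentum
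\begin{equation}
Z=q_1\partial_y-d_3\partial_\psi-\cE\,dt+q_2\,dy+j\,d\psi,\qquad d_3\ne0 .
\end{equation}
This is the embedding used for the scans of \cite{CMV}, in another duality frame. The two Virasoro constraints and the force balance at $u=u_0>u_+$ are
\begin{equation}\label{probe}
\ip ZZ=0,\qquad \cH(Z,Z)=0,\qquad \partial_u\cH(Z,Z)=0 .
\end{equation}
The first gives $j=q_1q_2/d_3$. The second defines the potential $\cE(u)$, on the branch with $\beta\equiv(\Sigma Z)^t>0$. By \eqref{rod}, it forces $\ip\xi Z=0$ for a tube at the horizon. The height of the equilibrium above the horizon value is therefore\footnote{The last term identifies $j_\phi=-d_3Q_3$. This sign agrees with the supersymmetric expression in \cite{CMV}, but not with the one used there for the merger.}
\begin{equation}\label{G}
\cG=-\ip\xi Z=\cE-\mu_1q_1-\mu_2q_2-\Omega_\psi j+\Omega_\phi Q_3d_3 .
\end{equation}

At the equilibrium we define the velocity and a nilpotent matrix,
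\begin{equation}
U=\Sigma Z/\beta,\qquad \cN=\tfrac12\,U\wedge Z .
\end{equation}
They satisfy $\cN^2=0$, $\Sigma\cN\Sigma=-\cN$ and $\cN dt=-Z/2$. Rescaling $Z\to\epsilon Z$ preserves \eqref{probe}, $u_0$ and $U$. We call a tube \emph{light} when $\epsilon$ is small with everything else fixed.

\subsection{The backreacted solution}\label{s:tube}

Let $z_0$ be the position of the probe. We take $Y_1,Y_2$ to be the solutions of \eqref{lax} that equal $U/2$ and $Z/2$ there, and we set $b=1$ on the axis outside the tube. Then \eqref{new} is the solution we seek. Since the initial point lies on the axis, we must first show that these solutions exist.

In an orthonormal frame $\Sigma$ is constant, and \eqref{lax} reads $dY=(\cQ+\cos\vartheta\,\cP+\sin\vartheta*\cP)Y$. Here $\cQ$ commutes with $\Sigma$ and $\cP$ anticommutes with it. Both are analytic in $(\rho,z)$, apart from a term $\Pi\,d\rho/\rho$ in $\cP$. The matrix $\Pi$ is $\pm1$ on the two $\phi$ directions and zero on the rest. In polar coordinates,
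\begin{equation}\label{polar}
\partial_RY=(\cQ_R+\cP_z)Y,\qquad \partial_\vartheta Y=(\cQ_\vartheta+R\,\cP_\rho)Y,\qquad \partial_\vartheta b=-\sin\vartheta\,\ip{Y_1}{\cP_zY_2}.
\end{equation}
The radial equation is regular at $R=0$. The angular equation becomes $\partial_\vartheta Y=\Pi Y/\sin\vartheta$ there, and our initial data satisfy it. By flatness, integration along rays gives a solution of the full system. It is analytic in $(R,\vartheta)$, and its $\phi$ components are odd in $\vartheta$.

Hence $\hat Y_A$ is orthogonal to $v$ on both sides of the tube. By \eqref{axisode}, $b$ is constant on each side, and \eqref{newrod} gives $v'=bv$. Integrating the last equation in \eqref{polar} at $R=0$, we find between the tube and the horizon
\begin{equation}
v'=\Big(1-\frac{\partial_u\cH(Z,Z)}{2\beta}\Big)v .
\end{equation}
There is no Dirac-Misner string on this disc, and \emph{its conical defect vanishes exactly when the probe force does}.

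We can also integrate \eqref{axisode} explicitly, using \eqref{twist}. For an initial value $Y_0\in\mathbb R^{3,3}$, the bounded solution is $\hat Y=Y_0-\ip\chi{Y_0}\,v/(h_0h)$, where $h_0=h(u_0)$. Therefore
\begin{equation}\label{axisE}
\cN+\frac{v\wedge\cN\chi}{h_0h}=\begin{cases}\phantom-2E,&u>u_0,\\-2F,&u_+\le u<u_0.\end{cases}
\end{equation}

Now consider the neighborhood of the tube. Equation \eqref{polar} gives $\partial_R\cH(Y_A,Y_B)=2\ip{Y_A}{\Sigma\cP_zY_B}$. At $R=0$, $\Sigma$ preserves the plane of the $Y_A$, so each entry is a multiple of the force and vanishes. Thus $\cH(Y_A,Y_B)=O(R^2)$, $EF$ and $FE$ are $O(R^2)$, and $b=1+O(R)$. In the orthonormal frame, \eqref{new} becomes
\begin{equation}\label{near}
\cH'(X,X)=\cH(X,X)+\frac{\ip ZX^2-\ip{\Sigma Z}X^2}{2\beta R}+O(\epsilon),
\end{equation}
uniformly as $R\to0$.

The singular term multiplies $G^{ij}$ along the two worldsheet directions by
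\begin{equation}\label{harm}
1+\frac{G_{ij}Z^iZ^j}{2\beta R}>1 .
\end{equation}
The vector $Z^i$ is spacelike because it is tangent to a surface of constant $t$. The factor \eqref{harm} is the harmonic function of a smeared fundamental string \cite{DGHW}. By \eqref{current} and \eqref{axisE}, the flux of $\rho*\cJ'$ through a small semicircle around the tube is $Z\wedge U$ on $\mathbb R^{3,3}$, exactly that of the probe.

\subsection{Asymptotic frame and regularity}\label{s:reg}

Let $\Sigma_0$ be the flat value of $\Sigma$ on the space $\mathbb R^{2,2}$ associated with $(t,y)$. Define
\begin{equation}\label{K}
K=\cN d\psi=-\tfrac12(d_3U+U^\psi Z)\equiv K_0+k\,d\psi,\qquad C=\Sigma_0K_0,\qquad \Lambda=1+C\wedge d\psi ,
\end{equation}
where $K_0\in\mathbb R^{2,2}$. The vector $C$ is null, with components $(C^t,C^y,C_t,C_y)=(-K_t,K_y,-K^t,K^y)$.

Appendix~\ref{a:inf} shows that $\Lambda^{-1}\Sigma'\Lambda$ is asymptotically flat, and that its rod vector at $\theta=\pi/2$ is $\partial_\psi$ plus a multiple of $d\phi$. The physical coordinates are thus $t'=t+K_t\psi$ and $y'=y-K_y\psi$, with a constant shift of $B$. The angles have period $2\pi$ at fixed $t',y'$, and the horizon is a three-sphere times the $y$ circle.

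We can now state the regularity result. \emph{Take any compact set of seeds and probe equilibria, possibly including extremal seeds. There is an $\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$ and every non-extremal seed in the set, the solution is smooth on and outside the horizon except at the tube, and $t'$ is a time function on the exterior.}

By Section~\ref{s:rods}, it suffices to show that three functions are positive:
\begin{equation}\label{three}
\Delta,\qquad \frac{\det G'^{ij}}{\det G^{ij}},\qquad \frac{G'^{t't'}}{G^{tt}} .
\end{equation}
The Lorentzian signature then follows by continuity in $\epsilon$.

First remove a fixed small neighborhood of the tube. The seed forms $\rho^2\cJ$ and $\rho*\cJ$ are rational in $(u,\cos^2\theta)$. They have no poles on the rods, and hence none at the corners. The functions \eqref{three} are then analytic up to the rods and corners, because the poles of $\Sigma'$ have rank one and $dt'$ annihilates both axis vectors. These cancellations hold at both roots of $g$, and the coefficients of the linear system are analytic in the seed parameters. They therefore persist when the roots merge. By Appendix~\ref{a:inf}, the functions are also analytic at $1/u=0$. They equal one at $\epsilon=0$, so by compactness they are positive for small $\epsilon$.

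Near the tube, $\Delta=1+O(\epsilon)$. Dropping the remainder in \eqref{near} leaves a Lorentzian inverse metric whose inverse is bounded, by \eqref{harm}. An $O(\epsilon)$ remainder cannot make it degenerate. Finally, the singular term in $G'^{t't'}$ is $-\beta(1+O(\epsilon))/2R$, which has the same sign as $G^{tt}$. This completes the proof.

\section{Charges and entropy of the bound state}\label{s:charges}

In this section we give the thermodynamics of the solution. No expansion in the tube charges is made.

\subsection{Horizon and total charges}

We evaluate \eqref{newrod} at the pole $\theta=0$ of the horizon, where $b=1$ and $R=(u_0-u_+)/2$. Using \eqref{axisE},
\begin{equation}\label{xi}
\frac{\xi'}{T'}=\frac1T\left[\xi-\frac1{u_0-u_+}\Big(\cN\xi+\frac{\ip{\cN\chi}\xi}{h_0\,h(u_+)}\,v\Big)\right].
\end{equation}
The normalization $\ip{dt'}{\xi'}=1$ fixes $T'$. The components of $\Lambda^{-1}\xi'$ give the new angular velocities and $\mu'_1,\mu_2'$.

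Surface gravity times Einstein-frame area is proportional to the length of the horizon rod. That length is unchanged, and the change to $t',y'$ is unimodular. Hence $T'S'=TS$, and
\begin{equation}\label{entropy}
\frac{S'}S=\frac T{T'}=1+K_t\Omega_\psi+\frac{\cG+2K_t\ip K\xi}{2(u_0-u_+)} .
\end{equation}

The asymptotic charges are computed in Appendix~\ref{a:inf}:
\begin{equation}\label{totals}
\begin{aligned}
M'&=M+\cE-k+K_t^2-(K^t)^2-\tfrac12\ip KC,\\
Q_1'&=Q_1+\tfrac12(q_1+\cE U_y+q_2U_t)-K^tK_y-K_tK^y,\\
Q_2'&=Q_2+\tfrac12(q_2+\cE U^y+q_1U_t)-K^tK^y-K_tK_y,\\
Q_3'&=Q_3+\ip K\chi/h_0,\\
J_\phi'&=J_\phi-\ip{\partial_t}{\cN\chi}/h_0+K^tQ_3',\\
J_\psi'&=J_\psi+\tfrac12\big(j+\ip ZC\big)+Q_1K^y+Q_2K_y\\
&\qquad+K_t\big(u_0+a_1^2+ms_3^2+M_1+M_2-2k-\ip KC\big).
\end{aligned}
\end{equation}
These are polynomials in $\epsilon$ of degree at most three. The free parameters are the six of the seed together with $q_1,q_2,d_3$.

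\subsection{Comparison with the literature}

Take the supersymmetric limit with $a_1=a_2=0$. Then \eqref{probe} gives $\cE=q_1+q_2$ and $u_0+Q_3=q_1q_2/d_3^2$. One finds $U=\xi-Z/\beta$ and $K=C=-d_3\xi/2$. The nonlinear terms cancel, leaving $S'=S$ and
\[
M'=M+q_1+q_2,\qquad Q'_{1,2}=Q_{1,2}+q_{1,2},\qquad Q_3'=Q_3,\qquad J_\psi'=\frac{q_1q_2}{d_3},\qquad J'_\phi=-d_3Q_3 .
\]
These are the radius and charges of the known two-center solution \cite{BW,BBRW}.

Away from supersymmetry, the dressing also shifts the parameters of the black hole. This is why the linear terms in \eqref{totals} are not simply the probe charges. The comparison below is made at equal total charges, so it takes this shift into account.

\section{Phase space of the backreacted bound states}\label{s:phases}

In this section we compare the bound state with the single black hole that has the same mass, charges and angular momenta.

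\subsection{Two notions of stability}

Let $M_{\rm CY}(S,Q,J)$ be the mass of the Cvetic-Youm black hole as a function of its entropy, charges and spins. Define
\begin{equation}
\cD=M'-M_{\rm CY}(S',Q',J').
\end{equation}
Since $M_{\rm CY}$ increases with $S$, the bound state is \emph{thermodynamically stable} in the sense of \cite{CMV} when $\cD<0$. Equations \eqref{entropy} and \eqref{totals} make this an exact criterion.

A probe is called \emph{dynamically stable} in \cite{CMV} when it sits at a minimum with $\cG<0$. In the exact solution the charge vector of the tube is the time component of its flux, $(Z\wedge U)dt'=Z-2K_tK$. Its energy above the horizon value is
\begin{equation}\label{Gp}
\cG'=-\ip{\xi'}{Z-2K_tK}=\frac S{S'}\big(\cG+2K_t\ip K\xi\big).
\end{equation}
We use the sign of $\cG'$ as the backreacted definition. As in \cite{CMV}, this compares energies and is not a statement about linear perturbations.

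We now use the first law for stationary perturbations sourced by test matter \cite{IW,GW}. It says that $\delta M-T\delta S-\Omega_i\delta J_i-\mu_I\delta Q_I$ equals the conserved charge of the matter for the horizon generator, in a gauge regular on the horizon. By Section~\ref{s:tube}, our solution at order $\epsilon$ is such a perturbation, and its only source is the probe string. The charge is $-\ip\xi Z$, so
\begin{equation}\label{first}
\cD=\cG+O(\epsilon^2),\qquad \cG'=\cG+O(\epsilon^2).
\end{equation}
Hence, \emph{for every non-extremal seed and every minimum with $\cG\ne0$, dynamical and thermodynamic stability are equivalent for light tubes.} The bound state gains entropy $-\cG/T+O(\epsilon^2)$.

Stable tubes are easy to find. Take $q_1,q_2>0$ of comparable size, with $q_1q_2/d_3^2$ large. In flat space $\cH(Z,Z)=-\cE^2+q_1^2+q_2^2+j^2/u+d_3^2u$, which has a non-degenerate minimum. The black hole perturbs it by a relative amount $O(1/u)$. There is therefore a minimum at $u_0\approx q_1q_2/d_3^2$, with
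\begin{equation}\label{large}
j\approx d_3u_0,\qquad q_I=O(d_3\sqrt{u_0}),\qquad \cG=(1-\mu_1)q_1+(1-\mu_2)q_2-\Omega_\psi j+O(d_3).
\end{equation}
If $\Omega_\psi d_3>0$, then $\cG<0$ at large $u_0$.

For small $\epsilon$ the map from seed charges to total charges is locally invertible, and we may also exchange $\psi$ and $\phi$. So \emph{every non-extremal Cvetic-Youm black hole with non-zero angular velocity has less entropy than some exact bound state with the same charges.} The analogous role of black Saturns in vacuum was pointed out in \cite{EEF}.

\subsection{The band near the threshold}

When $\cG$ is close to zero, the second order decides. We treat large tubes around general black holes, and then an example at arbitrary radius.

\subsubsection{Large tubes}

Consider the tubes \eqref{large}, with seeds in a compact non-extremal set. The components of $K_0$ are $O(d_3)$, while $k=O(d_3\sqrt{u_0})$ and $K_t=j/2u_0+O(d_3/u_0)$. The term in $J'_\psi$ linear in the source is therefore $j+O(d_3)$. All other linear terms in \eqref{entropy} and \eqref{totals} are $O(d_3\sqrt{u_0})$. All quadratic terms, including the one in \eqref{Gp}, are $O(d_3^2\sqrt{u_0})$. Expanding $M_{\rm CY}$ gives
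\begin{equation}\label{band}
\cD=\frac{S'}S\,\cG'-\frac{j^2}2\left(\frac{\partial^2M_{\rm CY}}{\partial J_\psi^2}+O(u_0^{-1/2})\right)+O(\epsilon^3).
\end{equation}

By \eqref{large}, the threshold lies at $\Omega_\psi=O(u_0^{-1/2})$. The Cvetic-Youm entropy is \cite{CMV}
\begin{equation}\label{SCY}
S=2\pi\sum_\pm\sqrt{(J_\pm^{\max})^2-J_\pm^2},\qquad J_\pm=\frac{J_\phi\pm J_\psi}2,\qquad J_\pm^{\max}=\frac{m^{3/2}}2(c_1c_2c_3\mp s_1s_2s_3),
\end{equation}
where $J_\pm^{\max}$ depends only on $M$ and $Q_I$. It is strictly concave in $J_\psi$. At $\Omega_\psi=0$ we therefore have $\partial^2M_{\rm CY}/\partial J_\psi^2=-T\,\partial^2S/\partial J_\psi^2>0$, and the sign persists for small $\Omega_\psi$.

Combining this with \eqref{first}, \emph{for large light tubes dynamical stability implies thermodynamic stability, and the converse fails} in the band
\begin{equation}
0<\cG'\lesssim\frac{j^2}2\,\frac{\partial^2M_{\rm CY}}{\partial J_\psi^2}.
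\end{equation}
This is the band seen numerically in \cite{CMV}. It survives backreaction because the self-gravity terms are small compared with $j^2$ at large radius.

\subsubsection{Background with rotation in one plane}

Take a neutral seed with $m=1$, $a_1=-a<0$ and $a_2=0$, and let $q_1=q_2>0$ and $d_3>0$. Here $\Omega_\psi=a$, so $\cG=0$ means $\cE=aj$. For that energy,
\[
\cH(Z,Z)=d_3^2\Big(u+a^2+\frac{a^2}u\Big)+j^2\Big(\frac{1-a^2}u-a^2\Big)+2d_3j .
\]
This is convex in $u$. The conditions \eqref{probe} are solved by $j=\ell d_3$, $u_0=\ell-2$ and $a^2=4/(\ell+1)$, for any $\ell>3$. With $p=d_3/2$,
\[
K^t=-p,\qquad K_t=\frac{\ell+1}\ell\,p,\qquad K^y=K_y=-\sqrt{\frac{\ell+1}\ell}\;p,\qquad k=-ap .
\]
The exact charges are $Q_3'=J_\phi'=0$ and
\begin{align}
M'&=\frac32+a(2\ell+1)p+\frac{4\ell+3}{2\ell^2}p^2,& S'&=2\pi\sqrt{1-a^2}\Big(1+\frac{\sqrt{\ell+1}}\ell p\Big)^2,\\
J_\psi'&=a+\frac{2\ell^2+3}\ell p+\frac{2a(\ell+1)}\ell p^2+\frac{\ell+1}{\ell^3}p^3,& Q_{1,2}'&=\frac{2\ell-1}{\sqrt\ell}p+\frac{\sqrt{\ell+1}}{\ell^{3/2}}p^2 .\nonumber
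\end{align}

To second order in $p$ we may use $M_{\rm CY}=\frac32\big((S/2\pi)^2+J_\psi^2\big)^{1/3}+\frac12(Q_1^2+Q_2^2)$. The linear terms in $\cD$ cancel, which checks \eqref{first} directly. What remains is
\begin{equation}
\frac{S'}S\,\cG'=\frac{2(\ell-1)^2}{\ell^2}p^2,\qquad
\cD=-\Big[2\ell^2-\frac{20\ell}3+2+\frac{10}\ell-\frac6{\ell^2}-\frac8{3(\ell+1)}\Big]p^2+O(p^3).
\end{equation}
For $\ell>3$ the first three terms in the bracket have a positive sum, and so do the last three. Light tubes in this family are thus dynamically metastable and thermodynamically stable at every radius, even where self-gravity is not subleading.

\subsection{Bound states with no single-center counterpart}

A Cvetic-Youm black hole must satisfy $|J_\pm|\le J_\pm^{\max}(M,Q)$. Take an extremal seed with $u_+>0$, so that exactly one of these bounds is saturated. At fixed $Q_I$,
\[
\frac{\partial J_\pm^{\max}}{\partial m}=J_\mp^{\max}\sum_I\frac1{4M_I}>0 .
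\]
Near the seed the bound can therefore be written as $M\ge M_{\rm ext}(Q,J)$. The function $M_{\rm ext}$ is smooth, and $\Omega_\psi=\partial M_{\rm ext}/\partial J_\psi\ne0$.

By \eqref{large}, this seed has an equilibrium with $\cG<0$. The first law is an algebraic identity among the linear terms of \eqref{entropy} and \eqref{totals}, so it extends to $T=0$. There it gives
\begin{equation}
M'-M_{\rm ext}(Q',J')=\cG+O(\epsilon^2).
\end{equation}
Fix $\epsilon$ so small that the right side is negative and $\epsilon<\epsilon_0$, where $\epsilon_0$ belongs to a neighborhood of the seed as in Section~\ref{s:reg}. Now make the seed slightly non-extremal. The inequality persists by continuity, and the solution is regular.

Hence \emph{near every non-supersymmetric extremal Cvetic-Youm black hole of positive area, there are finite-temperature bound states whose total charges violate the Cvetic-Youm bound.} They are causal, and smooth outside the horizon apart from the tube.

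\section{Conclusions}\label{s:concl}

We have turned the probe bound states of \cite{CMV} into exact supergravity solutions, for general charges and spins. The force balance of a probe in the seed remains the exact balance condition, as it is in the supersymmetric case. What changes at finite temperature is that charges and entropy acquire the finitely many corrections in \eqref{entropy} and \eqref{totals}. With these we showed that the agreement of the two stability criteria, the band between them, and bound states beyond the single-center bound all survive backreaction.

There are limits to what we have shown. The solution and its charges are exact for any tube, but regularity and the phase statements are proved only for light tubes. Off the axis, the solution is given in terms of the linear system \eqref{lax} and not in elementary functions. The tube has the usual string singularity in our frame, and we have not checked that it becomes smooth in the D1-D5 frame. We have also compared only with the single black hole, so black rings or other multi-centered states may have more entropy still.

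It would be interesting to find the largest tube that a given black hole can support, which is determined by the first zero of the functions \eqref{three}. Since \eqref{new} applies to any seed, it can also be iterated to add several concentric tubes.

\appendix

\section{The conformal factor}\label{a:nu}

Put $\gamma=\sin\vartheta/2R$, so that $\gamma^2=\gamma_+\gamma_-$. At large $\lambda$, write $D=D_\infty(1+\Gamma/\lambda+\dots)$. The two-dimensional representation of $E,F$ gives
\[
\Gamma=\frac{2i\gamma\lambda_0}\Delta\big(b(E-F)+i\gamma[E,F]\big),\qquad \tr\Gamma^2=\frac{16\gamma^2\lambda_0^2\kappa}\Delta .
\]
The pole of $\cA'_\zeta$ at infinity yields $D_\infty^{-1}\cJ'_\zeta D_\infty=\cJ_\zeta+i\Gamma/2\rho$. Since $\cJ$ anticommutes with $\Sigma$, we have $\tr\cJ F=-\tr\cJ E$. The second equation in \eqref{eom} then requires
\[
\partial_\zeta(\nu'-\nu)=-\frac18\tr\cJ_\zeta\Gamma-\frac{i\tr\Gamma^2}{32\rho}
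=\frac1{2\Delta}\Big(-i\gamma\lambda_0b\tr\cJ_\zeta E+\frac{\gamma^2\lambda_0}2\tr\cJ_\zeta[E,F]-\frac{i\gamma^2\lambda_0^2\kappa}\rho\Big).
\]
On the other hand, \eqref{lax} and the definitions give
\[
\partial_\zeta b=-\tfrac i2\gamma\lambda_0\tr\cJ_\zeta E,\qquad \partial_\zeta\kappa=\tfrac12\lambda_0\tr\cJ_\zeta[E,F],\qquad \partial_\zeta\gamma^2=-i\lambda_0^2\gamma^2/\rho .
\]
The bracket is thus $\partial_\zeta\Delta$, and $e^{2\nu'}=\Delta e^{2\nu}$ solves the equation.

\section{The expansion at infinity}\label{a:inf}

\subsection{Asymptotic flatness}

At large $r$ we have $R\approx r^2/2$ and $\vartheta\approx2\theta$. In an orthonormal frame, the radial part of \eqref{lax} has a regular singular point at $r=\infty$, and it differs from the flat system by $O(r^{-2})$. The exponents are $0$ in the $t,y$ directions and $\pm1$ in the others.

There are two growing flat solutions. One is $re_\psi/\cos\theta$, with $e_\psi$ the unit winding vector along $\psi$. The other is $r/\sin\theta$ times the unit momentum along $\phi$, and it is absent because $\ip vY=0$ on the axis. There are no logarithms: $Y$ is single-valued around $u=\infty$ on the axis, by Section~\ref{s:tube}, and the linear system carries this property to all $\theta$.

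Write $2E=\tilde K\wedge L$, where the solutions $\tilde K$ and $L$ have $\tilde K=K$ modulo $v$ and $L^\psi=1$ on the axis. Then $\tilde K=K_0+O(1/r)$ and $L=re_\psi/\cos\theta+O(1)$. It follows that $\kappa$, $EF$ and $FE$ are $O(r^2)$, and \eqref{polar} gives $b=1+O(r^{-2})$. Hence
\[
\Sigma'=\Sigma-\frac{[K_0\wedge e_\psi,\Sigma]}{r\cos\theta}+O(r^{-2}),\qquad \Delta=1+O(r^{-2}).
\]
To leading order $d\psi=\Sigma e_\psi/(r\cos\theta)$, so conjugation by $\Lambda$ cancels the $1/r$ term.

All coordinate components are convergent series in $1/u$. The orthonormal components that mix $(t,y)$ with $(\psi,\phi)$ are therefore $O(r^{-3})$. Taking the residue at $\cos\theta=0$ order by order shows that the rod vector there is $\partial_\psi$ plus a multiple of $d\phi$. The fields thus have the standard asymptotically flat falloff.

\subsection{Charges}

The leading falloffs solve the flat-space equations, so their coefficients can be read off at $\theta=0$. For $X=X_0+X^\psi\partial_\psi+X_\psi d\psi$ with $X_0\in\mathbb R^{2,2}$, the seed has
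\begin{align*}
\cH(X,X)={}&(u+a_1^2+ms_3^2)(X^\psi)^2+\ip{X_0}{\Sigma_0X_0}\\
&+\frac1u\Big[X_\psi^2+\cM(X_0,X_0)+2X^\psi\ip I{X_0}+\text{const}\,(X^\psi)^2\Big]+O(u^{-2}).
\end{align*}
The form $\cM$ changes sign when $\Sigma_0$ acts on both arguments, and $\cM(dt,\partial_t)=0$. The charges appear as
\[
\cM(dt,dt)=-M_1-M_2,\qquad \cM(dt,\partial_y)=-Q_1,\qquad \cM(dt,dy)=-Q_2,\qquad I_t=-J_\psi .
\]
The remaining part of the mass is given by $e^{-2\Phi}\sqrt{-\det G_{(t,y)}}=1-M_3/u+\dots$. On the axis the left side equals $e^{-\nu}\sqrt{G^{\psi\psi}}$.

On the outer axis $\Delta=1$. By \eqref{new} and \eqref{axisE}, the new generalized metric there, in the physical frame, is $\cH(\mathsf gX,\mathsf gX)$ with
\[
\mathsf g=\Big(1+\frac\cN{u-u_0}\Big)\Lambda .
\]
We evaluate it on three kinds of vectors.

For $X\in\mathbb R^{2,2}$,
\[
\mathsf gX=X-\ip CXd\psi+\frac{\cN X-\ip CXK}{u-u_0},
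\]
whose $\partial_\psi$ component is $-\ip KX/(u-u_0)$. This gives
\[
\cM'(X,X)=\cM(X,X)+2\ip{\Sigma_0X}{\cN X}+\ip KX^2-\ip CX^2 ,
\]
and hence $Q_1'$, $Q_2'$ and $M_1'+M_2'=M_1+M_2+\cE+K_t^2-(K^t)^2$.

Next, $\mathsf g\,d\psi=d\psi+K/(u-u_0)$. Thus $G'^{\psi\psi}/G^{\psi\psi}=1+(2k+\ip KC)/u+\dots$, and $M_3'=M_3-k-\frac12\ip KC$.

Finally, $\mathsf g\partial_\psi=\partial_\psi+C+\cN(\partial_\psi+C)/(u-u_0)$, whose $\partial_\psi$ component is $1-(k+\ip KC)/(u-u_0)$. In $\cH(\mathsf g\partial_t,\mathsf g\partial_\psi)$ the constant term cancels. Using $\cN K=0$ and $\cN dt=-Z/2$, the $1/u$ term gives
\[
J_\psi'=J_\psi+\tfrac12\big(j+\ip ZC\big)+K_t\big(u_0+a_1^2+ms_3^2-2k-\ip KC\big)-\cM(\partial_t,C).
\]
Here $\cM(\partial_t,C)=\cM(dt,K_0)=-(M_1+M_2)K_t-Q_1K^y-Q_2K_y$.

The last two charges are contained in $n'$. On the outer axis, \eqref{current} reads $v\wedge n'=v\wedge n-\partial_zE$. By \eqref{axisE}, $n'$ has the form \eqref{twist} with $\chi'=\chi+\cN\chi/h_0$. Then $Q_3'=-\ip{d\psi}{\chi'}$ and $J_\phi'=-\ip{\Lambda\partial_t}{\chi'}$, where $\Lambda\partial_t=\partial_t+K^td\psi$. This completes the derivation of \eqref{totals}.

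\end{document}
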